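# The two-point equation for free sums, without regularization

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $M=A+UBU^*$, where $U$ is Haar unitary and $A,B$ are bounded matrices whose limits satisfy a mild algebraic condition. At two distinct bulk points, we prove that the mean of $N^{-1}\operatorname{Tr}(z_1-M)^{-1}(z_2-M)^{-*}$ is given, up to a polynomially small error, by the $4\times4$ formula that Bousseyroux obtained with replicas. The resolvents are not regularized, and no normality or Gaussian component is assumed. We discard only an event whose probability is smaller than every power of $1/N$. This determines the off-diagonal eigenvector overlap density of such sums. Subordination fixes the branches in the formula, and we prove that the required inverse exists.

## 1 Introduction

A matrix $M$ with distinct eigenvalues $\lambda_1,\dots,\lambda_N$ has rank-one spectral projectors $P_i=R_iL_i^*$, built from its biorthogonal right and left eigenvectors. The numbers

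$$\mathcal O_{ij}=\operatorname{Tr}P_iP_j^*=(L_i^*L_j)(R_j^*R_i)$$

are the overlaps of Chalker and Mehlig [2]. For $i\ne j$ they vanish when $M$ is normal. Their mean density $O^{(2)}(z_1,z_2)$ is generated by the product of a resolvent and an adjoint resolvent, both evaluated inside the spectrum.

As far as we know, $O^{(2)}$ has been computed rigorously only for ensembles with an explicit Schur decomposition, such as the Ginibre, spherical and truncated unitary ensembles [2–6]. For i.i.d. matrices there are universality results for diagonal overlaps [7] and decay bounds for off-diagonal ones [8]. Formulas for other invariant ensembles come from diagrams or replicas [9–11]. The most general is the two-point equation of Bousseyroux [1, Result 5.1], whose kernel $\mathcal R^{(2)}$ is additive for free sums. It is derived with replicas at a fixed regularization $\eta$, its branches are left unspecified, and overlaps are extracted by sending $\eta\to0$ after $N\to\infty$.

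Actual eigenvectors correspond to the opposite order of limits. For fixed $\eta>0$ the equation is within reach of free probability, but this says nothing about $\eta=0$. Even an optimal local law stops at $\eta\gg1/N$. The singular values of order $1/N$ can contribute at order one to the trace, and they leave its mean only through a cancellation of phases.

We prove that the two limits commute for $A+UBU^*$ (Result 5.2), and deduce the overlap density (Result 5.3). On the way we prove the full $4\times4$ equation, with high probability, down to $\eta=N^{-1+\epsilon}$ (Result 5.1).

The argument above the scale $1/N$ adapts known ideas. These are approximate subordination [12], recursive moment estimates as in the local single ring theorem [13] (see also [14]), and the regular observables and self-improving two-resolvent bounds developed for independent entries [8, 15, 16]. The new step lies below that scale. We integrate by parts along two explicit vector fields on the unitary group. One controls the least singular values. The other rotates the phases of the corresponding singular vectors and produces the cancellation.

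Sections 2–4 define the objects, Section 5 states the results, and Section 6 gives examples. The proofs are in Appendix A.

## 2 Setting and observables

Let $M=A+UBU^*$, with $U$ Haar distributed on $\mathrm U(N)$. We make two assumptions.

**(H1)** The matrices $A,B$ are deterministic and uniformly bounded in norm, and they converge in $*$-distribution to $a,b$. We realize $a,b$ as $*$-free elements of a von Neumann algebra with a faithful trace $\tau$, and put $x=a+b$.

**(H2)** The element $a$ is not scalar. None of $b^2,bb^*,b^*b$ lies in the span of $1,b,b^*$. The elements $1,x,x^*$ are linearly independent.

The roles of $a$ and $b$ in (H2) may be exchanged.

An event has *overwhelming probability* if its complement has probability $O(N^{-L})$ for every $L$. We write $X\prec Y$ if, for every $\epsilon>0$, $|X|\le N^\epsilon Y$ with overwhelming probability, uniformly in the parameters. The symbol $\lesssim$ hides a constant independent of $N$.

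### 2.1 Hermitization

We use $\operatorname{tr}=N^{-1}\operatorname{Tr}$ for matrices of size $N$ or $2N$. For a $2\times2$ block matrix $X$, let $\langle X\rangle\in M_2(\mathbb C)$ have entries $\operatorname{tr}X_{jk}$, or $\tau(X_{jk})$ for operators. The matrix units of $M_2(\mathbb C)$ are $E_{jk}$, and $J=E_{11}-E_{22}$. Set

$$\hat M=\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad Z(z,\eta)=\begin{pmatrix}-i\eta&z\\\bar z&-i\eta\end{pmatrix},\qquad G(z,\eta)=(Z-\hat M)^{-1}.$$

With $Y=z-M$,

$$G=\begin{pmatrix}i\eta(YY^*+\eta^2)^{-1}&Y(Y^*Y+\eta^2)^{-1}\\Y^*(YY^*+\eta^2)^{-1}&i\eta(Y^*Y+\eta^2)^{-1}\end{pmatrix}.\tag{2.1}$$

Thus $JGJ=-G^*$ and $\operatorname{tr}G_{11}=\operatorname{tr}G_{22}$. The matrices $\operatorname{Im}G$ and $|G|=(G^*G)^{1/2}$ are block diagonal.

### 2.2 Two-resolvent representation

The observable of interest is

$$F(\eta)=\operatorname{tr}G_{21}(z_1,\eta)\,G_{12}(z_2,\eta),\qquad F(0)=\operatorname{tr}(z_1-M)^{-1}(z_2-M)^{-*}.$$

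Let $f,g$ be smooth and compactly supported, and suppose that the eigenvalues in their supports are semisimple. The identity $\partial_{\bar z}z^{-1}=\pi\delta^{(2)}$ gives

$$\frac1N\sum_{i,j}f(\lambda_i)\overline{g(\lambda_j)}\,\mathcal O_{ij}=\frac1{\pi^2}\iint\partial_{\bar z_1}f(z_1)\,\partial_{z_2}\bar g(z_2)\,F(0)\,d^2z_1d^2z_2.\tag{2.2}$$

A multiple eigenvalue is counted once, with its full spectral projector.

## 3 One-point recap: subordination

For $c\in\{a,b\}$ and $\Omega\in M_2(\mathbb C)$ with $\operatorname{Im}\Omega<0$, put

$$G_c(\Omega)=(\Omega-\hat c)^{-1},\qquad h_c(\Omega)=\langle G_c(\Omega)\rangle^{-1}-\Omega.$$

Let $\mathcal G(z,\eta)=\langle(Z-\hat x)^{-1}\rangle$. We use the operator-valued subordination theorem [17, Theorem 2.2], [18], as in [19]. For $\eta>0$ there are $\Omega_a,\Omega_b$ with imaginary parts at most $-\eta$ such that

$$\langle G_a(\Omega_a)\rangle=\langle G_b(\Omega_b)\rangle=\mathcal G,\qquad\Omega_a+\Omega_b=Z+\mathcal G^{-1},\tag{3.1}$$

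$$\langle(Z-\hat x)^{-1}\hat c\rangle=\mathcal G\Omega_c-1.\tag{3.2}$$

Moreover, $\Omega_a$ is the unique fixed point of $\Omega\mapsto Z+h_b(Z+h_a(\Omega))$ in the lower half-plane, and the iterates of this map converge to it.

Let $\mathbb V=\{Z(\zeta,\omega):\zeta\in\mathbb C,\ \omega\in\mathbb R\}$. Every nonzero element of $\mathbb V$ is a multiple of a unitary. By (2.1), the iteration stays in $\mathbb V$ if it starts there. Hence $\Omega_c=Z(\zeta_c,\omega_c)$ with $\omega_c>0$.

**Definition 3.1.** A point $z$ is in the *bulk* if $\mathcal G(z,\eta)$ has a finite limit as $\eta\downarrow0$, with diagonal entries $i\mathfrak o(z)$ and $\mathfrak o(z)>0$.

This is the notion of bulk used in [1].

## 4 The rank-two kernel

Take two points $(z_j,\eta_j)$, $j=1,2$. Write $\mathcal G_j=\mathcal G(z_j,\eta_j)$ and $G_{c,j}=G_c(\Omega_c(z_j,\eta_j))$.

**Definition 4.1.** Define linear maps on $M_2(\mathbb C)$ by

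$$\Pi[X]=\mathcal G_1X\mathcal G_2,\qquad\mathcal G^{(2)}_c[X]=\langle G_{c,1}XG_{c,2}\rangle,\qquad\mathcal T_c=\Pi^{-1}\mathcal G_c^{(2)}-1,$$

and

$$\mathcal G^{(2)}=\Pi\,(1+\mathcal T_b)(1-\mathcal T_a\mathcal T_b)^{-1}(1+\mathcal T_a).\tag{4.1}$$

The same objects, built from the $*$-distributions of $A$ and $B$ at finite $N$, are denoted by $\Omega_A$, $G_{A,j}$, $\mathcal T_A$, $\mathcal G_N^{(2)}$, and so on.

**Lemma 4.2.** *Assume (H1) and (H2).*

1. *The bulk is open. Near each bulk point, $\Omega_a$ and $\Omega_b$ extend real-analytically across $\eta=0$, with $\omega_a,\omega_b>0$. For large $N$ so do $\Omega_A,\Omega_B$, and they converge locally uniformly with their derivatives.*
2. *Let $z_1,z_2$ be bulk points and $\eta_1=\eta_2=0$. Then $1-\mathcal T_b\mathcal T_a$ is invertible if $z_1\ne z_2$. Its kernel is $\mathbb CJ$ if $z_1=z_2$.*

Consequently

$$D(z_1,z_2):=\big(\mathcal G^{(2)}[E_{11}]\big)_{22}\Big|_{\eta_1=\eta_2=0}\tag{4.2}$$

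is defined and real-analytic for distinct bulk points.

**Remark 4.3.** Where the inverses exist, put $\mathcal R_c^{(2)}=\Pi^{-1}-(\mathcal G_c^{(2)})^{-1}$. Then (4.1) reads

$$\mathcal G^{(2)}=\big[\Pi^{-1}-\mathcal R_a^{(2)}-\mathcal R_b^{(2)}\big]^{-1}.\tag{4.3}$$

This is the two-point equation of [1], where $\Pi$ is written $\mathcal G_1\otimes\mathcal G_2$. The matrix $\mathcal R_c^{(2)}[X]$ is the upper right corner of the operator-valued $R$-transform of $\hat c$ at $\left(\begin{smallmatrix}\mathcal G_1&X\\0&\mathcal G_2\end{smallmatrix}\right)$, on the branch selected by $\Omega_c$. We do not use the description of this kernel by spherical integrals.

## 5 Two-point equation

Assume (H1) and (H2), and fix disjoint compact subsets $\mathcal K_1,\mathcal K_2$ of the bulk. The constant $\eta_*>0$ below depends only on $a,b$ and these sets.

**Result 5.1 (two-resolvent law).** *Let $\epsilon>0$. Uniformly in $z_j\in\mathcal K_j$, $\eta_j\in[N^{-1+\epsilon},\eta_*]$ and $X\in M_2(\mathbb C)$ with $\|X\|\le1$,*

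$$\big\|\langle G(z_1,\eta_1)XG(z_2,\eta_2)\rangle-\mathcal G_N^{(2)}[X]\big\|\prec\big(N\min(\eta_1,\eta_2)\big)^{-1/2}.$$

**Result 5.2 (no regularization).** *There are events $\mathcal E_N$ of overwhelming probability with the following property. For large $N$, all $z_j\in\mathcal K_j$ and all $\eta_1=\eta_2=\eta\in[0,\eta_*]$,*

$$\Big|\mathbb E\big[\mathbf 1_{\mathcal E_N}F(\eta)\big]-\big(\mathcal G_N^{(2)}[E_{11}]\big)_{22}\Big|\le N^{-1/300}.$$

*In particular, uniformly on $\mathcal K_1\times\mathcal K_2$,*

$$\lim_{N\to\infty}\mathbb E\Big[\mathbf 1_{\mathcal E_N}\operatorname{tr}(z_1-M)^{-1}(z_2-M)^{-*}\Big]=D(z_1,z_2).$$

**Result 5.3 (overlaps).** *Let $f,g$ be smooth, with supports in the interiors of $\mathcal K_1$ and $\mathcal K_2$. Almost surely on $\mathcal E_N$, the eigenvalues in these supports are semisimple, and*

$$\lim_{N\to\infty}\frac1N\,\mathbb E\Big[\mathbf 1_{\mathcal E_N}\sum_{i\ne j}f(\lambda_i)\overline{g(\lambda_j)}\,\mathcal O_{ij}\Big]=\iint f(z_1)\overline{g(z_2)}\,\frac{\partial_{\bar z_1}\partial_{z_2}D(z_1,z_2)}{\pi^2}\,d^2z_1d^2z_2.$$

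**Remark 5.4.** Result 5.1 at fixed $\eta_j$, together with asymptotic freeness, shows that $\mathcal G^{(2)}[X]=\langle(Z_1-\hat x)^{-1}X(Z_2-\hat x)^{-1}\rangle$. So $D$ is the value obtained by taking $N\to\infty$ first, and Result 5.2 exchanges the limits.

**Remark 5.5 (random summands).** Let $A,B$ be random and independent of $U$. Suppose that, with overwhelming probability, their norms are bounded and each $*$-moment is within any fixed distance of its limit. A diagonal argument gives sets of pairs $(A,B)$, of overwhelming probability, from which every selection satisfies (H1). The estimates hold for every selection, hence uniformly on these sets. By conditioning, the limits in Results 5.2 and 5.3 remain valid.

**Remark 5.6 (scope).** If $\mathbb E\max_i\mathcal O_{ii}^{\,p}\le N^C$ for some $p>1$, Hölder's inequality removes the indicator from Result 5.3. We do not know whether it can always be removed. We do not treat spectral edges, microscopic separations or the two-matrix formula of [1]. Two summands are needed, since $UBU^*$ alone has the same overlaps as $B$.

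## 6 Examples

### 6.1 Deformed single ring

Let $M=A+U\Sigma V$ with independent Haar unitaries $U,V$. Suppose that $a$ is not scalar and that the limiting singular-value law of $\Sigma$ is not a point mass. We have $U\Sigma V=U(\Sigma VU)U^*$, and $VU$ is independent of $U$. So Remark 5.5 applies with $b$ an $R$-diagonal element.

Hypothesis (H2) holds. Indeed $b^2\neq0$ is orthogonal to $1,b,b^*$, while $bb^*$ and $b^*b$ are non-scalar and orthogonal to $b,b^*$. Also, $\alpha x+\beta x^*$ has variance at least $(|\alpha|^2+|\beta|^2)\tau(bb^*)$.

Only the alternating free cumulants of $b$ are nonzero [21]. Near zero, the $R$-transform of $\hat b$ is therefore $\operatorname{diag}\big(g_{22}\varphi(g_{11}g_{22}),\,g_{11}\varphi(g_{22}g_{11})\big)$ for a scalar series $\varphi$. Let $i\mathfrak o_j$ be the diagonal entry of $\mathcal G_j$, and let $w_j=\omega_{a,j}-\eta_j$. For large $\eta_j$ we get $\zeta_{a,j}=z_j$ and $w_j=\mathfrak o_j\varphi(-\mathfrak o_j^2)$. The map $\mathcal R_b^{(2)}$ annihilates off-diagonal entries and acts on diagonal ones by

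$$\kappa=\begin{pmatrix}\kappa_d&\kappa_x\\\kappa_x&\kappa_d\end{pmatrix},\qquad\kappa_d=\frac{\mathfrak o_2w_1-\mathfrak o_1w_2}{\mathfrak o_1^2-\mathfrak o_2^2},\qquad\kappa_x=\frac{\mathfrak o_1w_1-\mathfrak o_2w_2}{\mathfrak o_1^2-\mathfrak o_2^2}.$$

This agrees with the bi-invariant kernel of [1]. Put $\ell_{jk}=\tau[(G_{a,1})_{jk}(G_{a,2})_{kj}]$. Additivity of the $R$-transform gives $\mathcal G^{(2)}=\mathcal G^{(2)}_a+\mathcal G^{(2)}_a\mathcal R_b^{(2)}\mathcal G^{(2)}$. After clearing denominators, this identity continues analytically to $\eta_j=0$. Wherever the denominators do not vanish,

$$D(z_1,z_2)=\frac{\ell_{21}+\kappa_x\det\ell}{\det(1-\ell\kappa)}.$$

### 6.2 Elliptic plus a product of two Ginibre matrices

This example of [1, Section 6.4] is the case of an elliptic $a$ and a product $b$ of two circular elements, which is $R$-diagonal. It falls under Section 6.1 and Remark 5.5. Its overlap density is therefore given by the two-point equation, in the sense of Result 5.3.

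### 6.3 Free real and imaginary parts

Let $M=H_1+iUH_2U^*$ with $H_1,H_2$ Hermitian. Then (H2) holds if one limiting spectral law has at least three points in its support and the other has at least two.

## Appendix A. Proof of the two-point formula

### A.1 Proof of Lemma 4.2

Put $G_c^\circ=G_c(\Omega_c)-\mathcal G$. We have $\operatorname{Im}G_c=\omega_cG_cG_c^*$, and (3.1) gives $\operatorname{Im}\mathcal G=(\omega_a+\omega_b-\eta)\mathcal G\mathcal G^*$. Hence

$$\langle G_c^\circ G_c^{\circ*}\rangle=\rho_c\,\mathcal G\mathcal G^*,\qquad\rho_a=\frac{\omega_b-\eta}{\omega_a},\quad\rho_b=\frac{\omega_a-\eta}{\omega_b}.\tag{A.1}$$

*A solution at $\eta=0$.* At a bulk point, $\Omega_c$ stays bounded as $\eta\downarrow0$, since $G_c(\Omega)\to0$ when $\Omega\to\infty$ in $\mathbb V$. Pass to a convergent subsequence. The sum $\omega_a+\omega_b$ has a positive limit, so one of its terms does. Neither $a$ nor $b$ is scalar, so (A.1) shows that the other term does too. We obtain a solution of (3.1) at $\eta=0$ with $\omega_a,\omega_b>0$. For it, $\rho_a\rho_b=1$.

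*The kernel.* Fix such a solution at each of $z_1,z_2$, the same one if $z_1=z_2$. We have $\mathcal T_cX=\mathcal G_1^{-1}\langle G_{c,1}^\circ XG_{c,2}^\circ\rangle\mathcal G_2^{-1}$, and each $\mathcal G_j$ is a multiple of a unitary. By Cauchy–Schwarz and (A.1),

$$\|\mathcal T_cX\|_{\rm HS}\le\sqrt{\rho_{c,1}\rho_{c,2}}\,\|X\|_{\rm HS}.$$

Equality requires $XG_{c,2}^\circ=G_{c,1}^{\circ*}X'$ for some $X'\in M_2(\mathbb C)$. In that case

$$XG_{c,2}-G_{c,1}^*X'=C:=X\mathcal G_2-\mathcal G_1^*X',\qquad\mathcal T_cX=\rho_{c,1}(X-C\mathcal G_2^{-1}).\tag{A.2}$$

Suppose that $\mathcal T_b\mathcal T_aX=X\ne0$. Then equality holds for $a$ with input $X$, and for $b$ with input $X_b=\mathcal T_aX$. Call the corresponding constants $C_a$ and $C_b$.

Multiply the first identity in (A.2), for $b$, by $\Omega_{b,1}^*-\hat b$ on the left and by $\Omega_{b,2}-\hat b$ on the right. This shows that the entries of $\hat bC_b\hat b$ lie in the span of $1,b,b^*$. These entries are $bb^*,b^2,b^{*2},b^*b$, each multiplied by a different entry of $C_b$. So $C_b=0$ by (H2). It follows that $X=\rho_{b,1}X_b$. Thus $\mathcal T_aX=\rho_{a,1}X$, and $C_a=0$ as well.

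With $X'=(\mathcal G_1^*)^{-1}X\mathcal G_2$, we now have $(\Omega_{c,1}^*-\hat c)X=X'(\Omega_{c,2}-\hat c)$ for both values of $c$. Adding and using (3.1) gives

$$(Z_1-\hat x)X=X'(Z_2-\hat x).$$

Since $1,x,x^*$ are independent, this forces $X=\operatorname{diag}(p,q)$, $X'=\operatorname{diag}(q,p)$ and $z_1=z_2$. The diagonal of $X\mathcal G=\mathcal G^*X'$ then gives $q=-p$. Conversely, at $z_1=z_2$ the relation $JG_c^\circ=-G_c^{\circ*}J$ gives $\mathcal T_cJ=\rho_cJ$. So $J$ lies in the kernel, and this last computation also holds at finite $N$.

*Continuation.* The differential of $h_c$ at $\Omega_c$ is $\mathcal T_c$ at coinciding points. The map $\Omega\mapsto\Omega-Z-h_b(Z+h_a(\Omega))$ preserves $\mathbb V$. Its differential is injective on $\mathbb V$, because $\mathbb V\cap\mathbb CJ=0$. The implicit function theorem gives an analytic solution near $(z,0)$. By uniqueness, it is the subordination function for $\eta>0$. Finally, $h_A\to h_a$ and $h_B\to h_b$ locally uniformly, so the same argument applies for large $N$. ∎

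From now on $\mathcal G$ and $\Pi$ denote the finite-$N$ deterministic quantities, and $z\in\mathcal K_1\cup\mathcal K_2$. We take $\eta_*$ small enough for the invertibility statements used below to hold uniformly.

### A.2 Integration by parts

All observables are invariant under conjugation. We may therefore take $M=VAV^*+UBU^*$ with independent Haar unitaries $V,U$, and we keep the letters $A,B$ for the rotated matrices. An *$A$-matrix* is a matrix $VWV^*$, where $W$ is deterministic, of bounded norm, and of size $N$ or $2N$. We define *$B$-matrices* in the same way with $U$. Elements of $M_2(\mathbb C)$ are of both types.

For skew-Hermitian $K$, let $\nabla_K^A$ be the derivative along $V\mapsto e^{tK}V$, and extend it complex-linearly in $K$. It acts as $[K,\cdot]$ on $A$-matrices and annihilates $B$-matrices. Define $\nabla^B_K$ similarly. On invariant functions, $\nabla_K^A=-\nabla_K^B$.

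Let $e_{pq}$ be the matrix units of size $N$. For a smooth random matrix $K$ and either type of derivative, put $\nabla_K=\sum K_{pq}\nabla_{e_{pq}}$ and $\operatorname{div}K=\sum\nabla_{e_{pq}}K_{pq}$. Invariance of Haar measure gives, for Lipschitz $w$,

$$\mathbb E[w\operatorname{div}K]=-\mathbb E[\nabla_Kw].\tag{A.3}$$

Let $\xi=N^{-2}\operatorname{div}K$ and $\mathcal Q=N^{-2}(|\nabla_K\xi|+|\nabla_{K^*}\xi|)$. Taking $w=\xi^{p-1}\bar\xi^p$ gives $\mathbb E|\xi|^{2p}\le2p\,\mathbb E[|\xi|^{2p-2}\mathcal Q]$. For polynomially bounded quantities and deterministic $q\ge N^{-C}$, Hölder's and Markov's inequalities yield

$$\mathcal Q\prec q^2\quad\Longrightarrow\quad\xi\prec q.\tag{A.4}$$

For a $2N\times2N$ matrix function $\Phi$, set $\mathcal D^B\Phi=N^{-1}\sum e_{qp}\nabla^B_{e_{pq}}\Phi$. If $X'$ is an $A$-matrix, then $\operatorname{tr}X'\mathcal D^B\Phi$ has the form $\xi$, with $K$ the sum of the diagonal blocks of $\Phi X'$. The same holds with $A$ and $B$ exchanged. In computations we use $\sum e_{qp}Xe_{pq}=N\langle X\rangle$.

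All estimates above the scale $1/N$ have polynomial Lipschitz constants in their finitely many parameters. A net argument therefore makes them simultaneous in those parameters. We shall also use the spectral inequalities

$$|G(\eta)|\le\frac{\eta'}{\eta}|G(\eta')|\quad(\eta\le\eta'),\qquad|G(\eta)|\lesssim1+\int_\eta^{\eta_*}\operatorname{Im}G(t)\,\frac{dt}t\quad(\eta\le\eta_*).\tag{A.5}$$

### A.3 One resolvent

Define $\widetilde\Omega_A=\langle G\rangle^{-1}(1+\langle G\hat A\rangle)$, and define $\widetilde\Omega_B$ likewise. The identity $G(Z-\hat M)=1$ gives

$$\widetilde\Omega_A+\widetilde\Omega_B=Z+\langle G\rangle^{-1}.$$

**Proposition A.1.** *For $\eta\in[N^{-1+\epsilon},\eta_*]$ and every $A$-matrix $X$,*

$$\operatorname{tr}|G|\prec1,\qquad\|\widetilde\Omega_A-\Omega_A\|+|\operatorname{tr}(G-G_A(\Omega_A))X|\prec\frac1{N\eta}.$$

*The same holds for $B$.*

*Proof.* Differentiation gives

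$$\mathcal D^BG=\langle G\rangle\hat BG-\langle G\hat B\rangle G=\langle G\rangle\big[(\widetilde\Omega_A-\hat A)G-1\big].\tag{A.6}$$

Let $\xi=\operatorname{tr}X'\mathcal D^BG$, with $X'$ an $A$-matrix. Each term of $N^2\mathcal Q$ is a trace containing at most three resolvents, times a trace containing at most one. Hence $\mathcal Q\lesssim(1+\operatorname{tr}|G|)^2/(N\eta)^2$.

Suppose that $\operatorname{tr}|G|\prec N^\sigma$ on $[\eta_0,\eta_*]$, where $\sigma\le\epsilon/2$ and $\eta_0\ge N^{-1+\epsilon}$. By (A.4), $\xi\prec e:=N^\sigma/(N\eta)$. This holds simultaneously for $X'=XG_A(\Omega)C$, with $\Omega$ in a fixed small ball around $\Omega_A$ and $C\in M_2(\mathbb C)$ bounded. Put

$$d(\eta)=\|\widetilde\Omega_A-\Omega_A\|+\|\widetilde\Omega_B-\Omega_B\|+\|\langle G\rangle-\mathcal G\|.$$

If $d$ is below a small constant $r$, we may take $\Omega=\widetilde\Omega_A$ and $C=\langle G\rangle^{-1}$. Then (A.6) gives

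$$\operatorname{tr}(G-G_A(\widetilde\Omega_A))X\prec e,\tag{A.7}$$

and likewise for $B$. Since $\operatorname{Tr}J\langle G\rangle=0$, it follows that the map

$$\Omega\longmapsto\big(\Omega-Z-h_B(Z+h_A(\Omega)),\ \operatorname{Tr}J\langle G_A(\Omega)\rangle\big)$$

is $\prec e$ at $\widetilde\Omega_A$. It vanishes at $\Omega_A$.

The differential of this map is bounded below. Indeed, at $\eta=0$ its first component has kernel $\mathbb CJ$ by Lemma 4.2, and its second component sends $J$ to $\operatorname{Tr}\langle G_AG_A^*\rangle>0$. Thus $d\le r$ implies $d\prec e$.

At $\eta=\eta_*$ we have $d<r/2$ with overwhelming probability. This follows from (3.2), asymptotic freeness and concentration on the unitary group [20, Sections 4.4 and 5.4]. By continuity in $\eta$, $d\prec e$ on all of $[\eta_0,\eta_*]$. Then $\operatorname{tr}\operatorname{Im}G$ is bounded there, and (A.5) gives $\operatorname{tr}|G|\prec1$.

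By the first inequality in (A.5), the hypothesis with $\sigma=\epsilon/2$ now holds on a range longer by a factor $N^{\epsilon/2}$. It holds trivially on the first such range. Finitely many steps reach $N^{-1+\epsilon}$. A final application with $\sigma=0$, together with (A.7), proves the proposition. ∎

### A.4 Two resolvents

Write $G_j=G(z_j,\eta_j)$, $\eta=\min(\eta_1,\eta_2)$ and

$$\Psi(X)=\operatorname{tr}|G_1|X|G_2|X^*.$$

With $G_A=G_A(\Omega_A(z,0))$, define

$$\tau_j(W)=\frac{\operatorname{tr}(G_A)_{jj}W}{\operatorname{tr}(G_A)_{jj}},\qquad j=1,2.$$

These are states whose densities are bounded above and below. Call an $A$-matrix $E_{jk}\otimes W$ *regular at $z$* if $j\ne k$, or if $j=k$ and $\tau_j(W)=0$.

**Proposition A.2.**

*(a) For $z_j\in\mathcal K_j$ and $\eta_j\in[N^{-1+\epsilon},\eta_*]$, we have $\Psi(X)\prec1$ for every $A$- or $B$-matrix $X$.*

*(b) For $z_1=z_2=z$ and $\eta_j\in[N^{-2/3},\eta_*]$, we have $\Psi(X)\prec1$ for every $X$ regular at $z$.*

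*Proof.* Since $|G_j|$ is block diagonal, we may assume that $X$ has a single nonzero block. By symmetry, we may assume that it is an $A$-matrix.

Suppose that the assertion holds with $\Lambda\in[1,N]$ in place of $1$. In case (a) we suppose this for all $X$ of both types, and in case (b) for the given $X$. It holds with $\Lambda=N$. Put $\Phi=G_1XG_2$, and

$$e=\Lambda(N\eta)^{-1/2}\ \text{ in (a)},\qquad e=\sqrt\Lambda\ \text{ in (b)}.$$

*Step 1: identities.* Differentiating, and using $(\mathcal D^A+\mathcal D^B)\Phi=\Phi-\langle\Phi\rangle$, we find

$$\begin{aligned}\mathcal D^B\Phi&=\langle G_1\rangle\big[(\widetilde\Omega_{A,1}-\hat A)\Phi-XG_2\big]+\langle\Phi\rangle\hat BG_2-\langle\Phi\hat B\rangle G_2,\\\mathcal D^A\Phi&=\langle G_1\rangle(\widetilde\Omega_{B,1}-\hat B)\Phi-\langle\Phi\rangle(1+\hat BG_2)+\langle\Phi\hat B\rangle G_2.\end{aligned}\tag{A.8}$$

*Step 2: fluctuations.* Let $\xi$ be the first line tested against an $A$-matrix $X'$, or the second line tested against a $B$-matrix $X'$. We claim that $\xi\prec e$.

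Use $(Z-\hat A-\hat B)G=G(Z-\hat A-\hat B)=1$ to write $\xi$ as a sum of products of at most two traces $\operatorname{tr}G_jW$ and $\operatorname{tr}\Phi W$. Here each $W$ has the type of $X'$, and $\Phi$ occurs at most once in each product. Compute $\mathcal Q$ by rotating the matrices of that same type. This inserts a block of $\Phi X'$, or of its adjoint, into one of the traces.

The result is a cyclic chain of resolvents and adjoint resolvents, separated by *links*. Each link is an $A$-matrix or a $B$-matrix. Factor every resolvent as $|G|^{1/2}u|G|^{1/2}$ with $u$ unitary. A link $W$ then becomes $|G_j|^{1/2}W|G_k|^{1/2}$. Its operator norm is $\lesssim1/\eta$, and its squared Hilbert–Schmidt norm is $\prec N/\eta$. If the link is *mixed*, meaning $j\ne k$, this squared norm equals $N\Psi(W)$ or $N\Psi(W^*)$. In particular,

$$|\operatorname{tr}\Phi W|\le\sqrt{\Psi(X)\Psi(W^*)}\prec\begin{cases}\Lambda&\text{in (a)},\\\sqrt{\Lambda/\max(\eta_1,\eta_2)}&\text{in (b)}.\end{cases}\tag{A.9}$$

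The terms of $N^2\mathcal Q$ are of three kinds. We omit factors $\operatorname{tr}G_jW\prec1$.

- Differentiating a resolvent in $\operatorname{tr}\Phi W$ gives a chain of five resolvents with four mixed links, two of which are $X$ or $X^*$. It is $\prec N\Lambda^2/\eta$ in (a) and $\prec\Lambda\eta^{-3}$ in (b).
- Differentiating $X$ or $W$ in $\operatorname{tr}\Phi W$ gives a chain of four resolvents with two or four mixed links, one of which is $X$ or $X^*$. It is $\prec\Lambda\eta^{-2}+N\Lambda^2$ in (a) and $\prec\sqrt\Lambda\,\eta^{-5/2}$ in (b).
- Differentiating $\operatorname{tr}G_jW$ gives a chain of at most four resolvents with two mixed links, one of which is $X$ or $X^*$. It may be multiplied by a trace of the form (A.9). The product is $\prec\Lambda^2\eta^{-2}$ in (a) and $\prec\Lambda\eta^{-3}$ in (b).

Hence $\mathcal Q\prec\Lambda^2/(N\eta)$ in (a), and $\mathcal Q\prec\Lambda/(N^2\eta^3)\le\Lambda$ in (b). The claim follows from (A.4).

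*Step 3: the linear system.* In the tested identities (A.8), replace every one-resolvent quantity using Proposition A.1. By (A.9), the cost is $\prec e$. Define

$$\Theta=\mathcal G_1^{-1}\big(\langle\Phi\hat B\rangle-\langle\Phi\rangle(Z_2-\Omega_{A,2})\big),\qquad\Theta'=\mathcal G_1^{-1}\big(\langle\Phi\rangle\Omega_{B,2}-\langle\Phi\hat B\rangle\big).$$

By (3.1), $\Theta+\Theta'=\Pi^{-1}\langle\Phi\rangle$. Multiply the test matrices by $G_{A,1}\mathcal G_1^{-1}$ and $G_{B,1}\mathcal G_1^{-1}$, respectively. For every $A$-matrix $X'$ we obtain

$$\operatorname{tr}\Phi X'=\operatorname{tr}G_{A,1}(X+\Theta)G_{A,2}X'+O_\prec(e),\qquad\langle\Phi\rangle=\mathcal G_B^{(2)}[\Theta']+O_\prec(e).\tag{A.10}$$

Consequently

$$\Theta=\mathcal T_B\Theta'+O_\prec(e),\qquad\Theta'=\mathcal T_A\Theta+\Pi^{-1}\langle G_{A,1}XG_{A,2}\rangle+O_\prec(e).\tag{A.11}$$

*Step 4: improvement.* Since $X$ has a single block, $\operatorname{tr}\operatorname{Im}G_1X\operatorname{Im}G_2X^*=-\operatorname{tr}\Phi X^*$. By (A.5), a uniform bound on this quantity gives the same bound on $\Psi(X)$, up to logarithms and an additive term $\prec1$.

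In case (a), the system (A.11) is invertible by Lemma 4.2. So $\Theta\prec1+e$, and (A.10) improves $\Lambda$ to $1+\Lambda N^{-\epsilon/2}$.

In case (b), (A.9) gives $(\eta_1+\eta_2)\|\Theta\|\prec\sqrt\Lambda$. We may therefore set $\eta_1=\eta_2=0$ in the deterministic coefficients of (A.10) and (A.11). Lemma 4.2 then gives $\Theta=\vartheta J+O_\prec(\sqrt\Lambda)$ for a scalar $\vartheta$. The term $\vartheta J$ does not contribute to $\operatorname{tr}\Phi X^*$, because regularity gives

$$\operatorname{tr}G_AJG_AX^*=-\omega_A^{-1}\operatorname{tr}(\operatorname{Im}G_A)JX^*=0.$$

Thus $\Lambda$ improves to $\sqrt\Lambda$.

In both cases, finitely many iterations give $\Lambda\le N^{\epsilon'}$ for any prescribed $\epsilon'>0$. ∎

*Proof of Result 5.1.* Use (A.11) in case (a), with $\Lambda=1$ and $X\in M_2(\mathbb C)$. Up to $O_\prec((N\eta)^{-1/2})$, we have $\Theta'=(1-\mathcal T_A\mathcal T_B)^{-1}(1+\mathcal T_A)X$ and $\langle\Phi\rangle=\Pi(1+\mathcal T_B)\Theta'$. This is (4.1). ∎

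### A.5 Bounds below the local scale

Fix

$$\delta=\tfrac1{100},\qquad\eta_\flat=N^{-1+\delta},\qquad\eta_\sharp=N^{-2/3},\qquad\varepsilon_N=N^{-1/6+6\delta}.$$

From now on, $X$ ranges over the matrices $E_{jk}\otimes W$, where $W$ is a word of length at most two in $A,A^*$. Let $\mathring X=X$ if $j\ne k$, and $\mathring X=E_{jj}\otimes(W-\tau_j(W))$ if $j=k$.

Let $\mathcal E_N$ be the event that, for all these $X$, all $z_j\in\mathcal K_j$ and all $z\in\mathcal K_1\cup\mathcal K_2$,

$$\begin{gathered}\operatorname{tr}|G(z,\eta_\flat)|\le N^\delta,\qquad\operatorname{tr}|G(z_1,\eta_\flat)|X|G(z_2,\eta_\flat)|X^*\le N^\delta,\\\operatorname{tr}|G(z,\eta_\sharp)|\mathring X|G(z,\eta_\sharp)|\mathring X^*\le N^\delta,\qquad|\operatorname{tr}(G(z,\eta_\sharp)-G_A)\mathring X|\le N^{-1/3+\delta}.\end{gathered}\tag{A.12}$$

By Propositions A.1 and A.2, it has overwhelming probability. Define the Lipschitz cutoff

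$$\theta=\big(1-N^{10}\operatorname{dist}((V,U),\mathcal E_N)\big)_+,$$

with the Hilbert–Schmidt distance. On $\{\theta>0\}$, the bounds (A.12) hold up to a factor $2$.

Let $s,s'$ be the least singular values of $z_1-M$ and $z_2-M$. For $\eta,\eta'\in(0,\eta_\flat]$, write $G=G(z_1,\eta)$, $G'=G(z_2,\eta')$, and

$$\nu=\nu(\eta)=1+\frac1{N(s+\eta)},\qquad\nu'=\nu'(\eta')=1+\frac1{N(s'+\eta')}.$$

Note that $\|G\|\lesssim N\nu$ and $N\eta\nu\le2N^\delta$.

**Lemma A.3.** *On $\{\theta>0\}$,*

$$\operatorname{tr}|G|\lesssim N^{2\delta}\nu,\qquad\big\||G|^{1/2}X|G'|^{1/2}\big\|_{\rm HS}^2\lesssim N^{1+3\delta}\nu\nu',\tag{A.13}$$

$$\big\||G|^{1/2}\mathring X|G|^{1/2}\big\|\lesssim N^{5/6+\delta}\nu,\qquad|\operatorname{tr}(G-G_A)\mathring X|\lesssim N^{-1/6+3\delta}\nu.\tag{A.14}$$

*The same holds with the two points exchanged.*

*Proof.* Spectral calculus gives $|G|\lesssim N^\delta\nu\,|G(z_1,\eta_\flat)|$, and similarly for $G'$. This proves (A.13).

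Let $\psi_k$ be orthonormal eigenvectors of $Z(z_1,0)-\hat M$, with eigenvalues $y_k$. Let $P$ project onto those with $|y_k|\le\eta_\sharp$. The third bound in (A.12) implies

$$\|P\mathring XP\|\lesssim N^{(1+\delta)/2}\eta_\sharp,\qquad|\psi_k^*\mathring X\psi_k|\lesssim N^{(1+\delta)/2}|y_k-i\eta_\sharp|.$$

Also $\||G|^{1/2}(1-P)\|\le N^{1/3}$. Splitting both factors $|G|^{1/2}$ along $P$ gives the first bound in (A.14). For the second, write

$$|\operatorname{tr}(G-G(z_1,\eta_\sharp))\mathring X|\le\frac1N\sum_k\frac{\eta_\sharp\,|\psi_k^*\mathring X\psi_k|}{|y_k-i\eta|\,|y_k-i\eta_\sharp|}\lesssim N^{-1/6+\delta/2}\operatorname{tr}|G|,$$

and use the last bound in (A.12). ∎

### A.6 Two vector fields

In the rest of the proof $\nabla=\nabla^A$. Define

$$K_+=[G_{12},A^*],\qquad K_-=[G_{21},A],$$

$$\gamma=\tau_2(A^*A)+\tau_1(AA^*)-\tau_1(A)\tau_2(A^*)-\tau_1(A^*)\tau_2(A).$$

The deterministic number $\gamma$ is the sum of three nonnegative terms:

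$$\gamma=\big[\tau_2(A^*A)-|\tau_2(A)|^2\big]+\big[\tau_1(AA^*)-|\tau_1(A)|^2\big]+|\tau_1(A)-\tau_2(A)|^2.$$

Since $a$ is not scalar, $\gamma\gtrsim1$.

**Lemma A.4.** *Let $im=\operatorname{tr}G_{11}$. There are bounded deterministic numbers $p_\pm$, independent of $\eta$, with $p_+-p_-=O(\varepsilon_N)$, such that on $\{\theta>0\}$*

$$N^{-2}\operatorname{div}K_\pm=-\gamma m^2+p_\pm+O(\varepsilon_N\nu^2).\tag{A.15}$$

*Moreover, for $\eta'=\eta$ and $K=K_+-K_-$,*

$$\eta^2\,\nabla_K\operatorname{tr}G_{21}G'_{12}=-\frac\gamma2\operatorname{tr}(\eta\,\partial_\eta G_{21})G'_{12}+O(\varepsilon_N\nu\nu').\tag{A.16}$$

*Proof.* For any matrix $L$,

$$\begin{aligned}\nabla_LG_{12}&=G_{11}[L,A]G_{22}+G_{12}[L,A^*]G_{12},\\\nabla_LG_{21}&=G_{22}[L,A^*]G_{11}+G_{21}[L,A]G_{21}.\end{aligned}\tag{A.17}$$

We use the rule $\sum_{p,q}(Se_{pq}T)_{pq}=\operatorname{Tr}S\operatorname{Tr}T$. For either sign, the terms of (A.17) with diagonal blocks contribute to $N^{-2}\operatorname{div}K_\pm$ the amount

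$$\operatorname{tr}G_{11}\operatorname{tr}(G_{22}A^*A)+\operatorname{tr}(G_{11}AA^*)\operatorname{tr}G_{22}-\operatorname{tr}(G_{11}A)\operatorname{tr}(G_{22}A^*)-\operatorname{tr}(G_{11}A^*)\operatorname{tr}(G_{22}A).$$

By (A.14), $\operatorname{tr}G_{jj}W=im\,\tau_j(W)+O(N^{-1/6+3\delta}\nu)$. Since $m\lesssim N^{2\delta}\nu$, this contribution equals $-\gamma m^2+O(\varepsilon_N\nu^2)$.

The other terms form a polynomial of degree at most two in the traces $\operatorname{tr}G_{12}W$ or $\operatorname{tr}G_{21}W$, with bounded deterministic coefficients. Replacing $G$ by $G_A$ in them defines $p_\pm$, and (A.14) proves (A.15).

Now take $\eta=\eta_\flat$, where $\nu\le2$. The identity $\mathbb E\operatorname{div}K=0$ gives $p_+-p_-=O(\varepsilon_N)$. The complement of $\mathcal E_N$ is negligible here, because the integrand is polynomially bounded.

For (A.16), insert $L=K_\pm$ in the second line of (A.17). Each resulting term is a product of three blocks of $G$, separated by two words in $A,A^*$. Each word occupies a block position $(j,k)$, determined by the indices of its neighbours. Replace it by $\tau_j(W)$ if $j=k$, and by zero otherwise.

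Every remainder contains a regular link $\mathring X$. After multiplication by $G'_{12}$, its trace has two further links between $G$ and $G'$, and one more link between two copies of $G$. By Lemma A.3, its contribution to (A.16) is at most a constant times

$$\eta^2\cdot N^{5/6+\delta}\nu\cdot N\nu\cdot N^{3\delta}\nu\nu'\lesssim\varepsilon_N\nu\nu'.$$

The only terms that survive the replacement come from

$$[K_+,A]=G_{12}A^*A-A^*G_{12}A-AG_{12}A^*+AA^*G_{12},$$

$$[K_-,A^*]=G_{21}AA^*-AG_{21}A^*-A^*G_{21}A+A^*AG_{21}.$$

By (2.1), their total for $K=K_+-K_-$ is

$$\gamma\big(G_{21}G_{12}G_{21}-G_{22}G_{21}G_{11}\big)=\gamma\,Y^*(YY^*+\eta^2)^{-2}=-\frac\gamma{2\eta}\,\partial_\eta G_{21}.$$

Finally, when $\nabla_K$ acts on $G'_{12}$, it produces chains that alternate between $G$ and $G'$ and have four links. By (A.13) they contribute

$$\lesssim\eta^2N^{-1}(N^{1+3\delta}\nu\nu')^2\lesssim N^{-1+8\delta}\nu\nu'.\qquad∎$$

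### A.7 The two least singular values

**Lemma A.5.** *Uniformly in $z_j\in\mathcal K_j$,*

$$\mathbb E\big[\mathbf 1_{\mathcal E_N}(\nu(0)\nu'(0))^{9/8}\big]\lesssim1.$$

*Proof.* Fix $\eta'\in(0,1/N)$. Put $\mu=\nu(\eta')$ and $\mu'=\nu'(\eta')$, and let

$$\Xi=\mu^{7/4}\mu'^{1/2}+\mu^{1/2}\mu'^{7/4},\qquad S=\mathbb E[\theta^3\Xi]<\infty.$$

For $\eta\in[\eta',1/N]$, apply (A.3) with $K_+$ at $(z_1,\eta)$ and the Lipschitz weight $w=\theta^3\mu'^{1/2}$.

We first bound $\nabla_{K_+}w$. Let $u,v$ be unit singular vectors for $s'$. At points of differentiability, $\nabla_{K_+}s'$ is a combination of $u^*[K_+,A]v$ and $v^*[K_+,A^*]u$. By (A.13),

$$\big\||G|^{1/2}Xy\big\|^2\lesssim(s'+\eta')N^{1+3\delta}\nu\mu'$$

for $y=(u,0)$ and $y=(0,v)$. The same bound therefore holds for $|\nabla_{K_+}s'|$, and

$$|\nabla_{K_+}\mu'|\lesssim N^{1+3\delta}\nu\mu'^2.$$

Also $|\nabla_{K_+}\theta|\le N^C\nu\,\mathbf 1_{\mathcal E_N^c}$ almost everywhere. With (A.15), we obtain

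$$\mathbb E[wm^2]\lesssim\mathbb E[w]+\varepsilon_N\mathbb E[w\nu^2]+N^{-1+3\delta}\,\mathbb E[\theta^3\nu\mu'^{3/2}]+N^C\,\mathbb E[\mathbf 1_{\mathcal E_N^c}\theta^2\nu\mu'^{1/2}].\tag{A.18}$$

Set $t=N\eta$ and integrate against $t^{-3/4}dt$ over $[N\eta',1]$. Let $r=N(s+\eta')$, so that $\mu=1+1/r$. We have $m\ge t/(N^2s^2+t^2)\ge1/(2t)$ for $t\ge r$, and $\nu\le1+1/\max(t,r)$. Hence

$$1+\int m^2t^{-3/4}dt\gtrsim\mu^{7/4},\qquad\int\nu^kt^{-3/4}dt\lesssim\mu^{k-1/4}\quad(k=1,2).$$

Add the resulting inequality to the one with the two points exchanged. The weighted arithmetic–geometric mean inequality gives $\mu^{3/4}\mu'^{3/2}\le\Xi$ and $(\mu\mu')^{9/8}\le\Xi$. The second bound implies that $\mu'^{1/2}$ and $\mu^{3/4}\mu'^{1/2}$ are at most $\Xi^{2/3}$. By Hölder's inequality,

$$S\lesssim S^{2/3}+(\varepsilon_N+N^{-1+3\delta})S+N^C\,\mathbb P(\mathcal E_N^c)^{1/3}S^{2/3}.$$

Thus $S\lesssim1$, uniformly in $\eta'$. Let $\eta'\downarrow0$ and use monotone convergence. ∎

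### A.8 Proof of Results 5.2 and 5.3

We treat three ranges of $\eta$. For $\eta\ge N^{-2}$, all integrands are polynomially bounded. There the indicator of $\mathcal E_N$ can be inserted or removed at negligible cost.

*The range $\eta_\flat\le\eta\le\eta_*$.* Result 5.1 with $X=E_{11}$ gives the assertion, with error $N^{-\delta/2+o(1)}$.

*The range $N^{-2}\le\eta\le\eta_\flat$.* Apply (A.3) with $K=K_+-K_-$ and $w=F(\eta)$. The term $\gamma m^2$ cancels in $\operatorname{div}K$. So (A.13) and (A.15) give, on $\mathcal E_N$,

$$\eta^2|F\operatorname{div}K|\lesssim(N\eta\nu)^2\,\varepsilon_N\,N^{3\delta}\nu\nu'\lesssim N^{-1/6+11\delta}\nu\nu'.$$

By (A.16) and Lemma A.5,

$$\big|\mathbb E\operatorname{tr}(\eta\,\partial_\eta G_{21})G'_{12}\big|\lesssim N^{-1/6+11\delta}.$$

Exchanging the points and taking complex conjugates bounds the other term of $\eta\,\partial_\eta\mathbb EF$. Integration in $\eta$ gives

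$$|\mathbb EF(\eta)-\mathbb EF(\eta_\flat)|\lesssim N^{-1/6+11\delta}\log N.$$

*The range $0\le\eta\le N^{-2}$.* By Lemma A.5, $s,s'>0$ almost surely on $\mathcal E_N$, so (A.13) extends to $\eta=\eta'=0$. We have

$$Y^{-1}-G_{21}=Y^{-1}\,\frac{\eta^2}{YY^*+\eta^2}.$$

The last factor has norm at most $(\eta/s)^{1/8}\le(N\eta\,\nu(0))^{1/8}$, and the same holds at $z_2$. On $\mathcal E_N$, (A.13) therefore yields

$$|F(\eta)-F(0)|\lesssim N^{3\delta}(N\eta)^{1/8}\big(\nu(0)\nu'(0)\big)^{9/8}.$$

By Lemma A.5, $\mathbb E[\mathbf 1_{\mathcal E_N}F(\eta)]$ varies by $O(N^{-1/8+3\delta})$ over this range.

The deterministic map $\mathcal G_N^{(2)}$ varies by $O(\eta_\flat)$ on $[0,\eta_\flat]$, and it converges to $\mathcal G^{(2)}$ by Lemma 4.2. Since $\delta=1/100$, the errors add up to at most $N^{-1/300}$ for large $N$. This proves Result 5.2.

Lemma A.5 also shows that $\int_{\mathcal K_j}\|(z-M)^{-1}\|\,d^2z<\infty$ almost surely on $\mathcal E_N$. A pole of order two or more is not locally integrable, so the eigenvalues in the interior of $\mathcal K_j$ are semisimple. The same lemma and (A.13) justify Fubini's theorem in (2.2). Terms with $i=j$ vanish there, because the supports of $f$ and $g$ are disjoint. Insert Result 5.2 and integrate by parts in $z_1$ and $z_2$. This proves Result 5.3. ∎
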